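\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\def\w{\omega}

\begin{document}

\title{\Large Chains of owners and the consistent exclusion core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When indivisible objects may be co-owned, the exclusion core of \citet{BK} has a largest consistent refinement, which \citet{Zhang} identifies with an explicit blocking concept, the consistent exclusion core. We give a short, self-contained proof of this theorem. Draw an arrow from each agent to every owner of her assignment. A blocking coalition may harm an outsider exactly when every complete chain of arrows from her meets the coalition and some chain meets a member who gains. Consistency and maximality both follow by inspecting these chains. The same test proves in two paragraphs that the consistent exclusion core is nonempty.
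\end{abstract}

\section{Introduction}

A core concept for an economy with shared property has to say whom a coalition may displace. In the exclusion core of \citet{BK} (BK hereafter), a coalition may evict the occupant of an object if it includes all of the object's owners. The threat of eviction then puts the occupant's rights at its disposal, and control spreads recursively. Only agents who strictly gain may take part in a block.

\citet{Zhang} observes that this solution is not consistent. An allocation that it accepts can become unacceptable after a group leaves with objects that belong to the group. Zhang's \emph{consistent exclusion core} admits certain unaffected agents into blocking coalitions, and the main result of that paper (its Theorem~1) is that the new concept is the largest consistent refinement of the exclusion core. We prove this theorem, with the same definitions and on the full domain, by a simpler argument.

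The original proof works with the recursions that define control. It first introduces an operator that extracts the consistent part of a solution, which requires showing that successive departures compose (Lemma~1 there). It next establishes an identity among three control sets computed in two economies (Lemma~2 there). It then compares the recursions before and after a departure once more, and shows that two of them reach disjoint sets of agents.

We instead solve the recursion once, in a single economy. Let each agent point to all owners of her assignment. Zhang's restriction on whom a coalition may harm becomes two conditions on the chains starting from a harmed agent: all complete chains meet the coalition, and some chain meets a member who gains (Lemma~\ref{lemma:chains}). A group may depart exactly when no arrow leaves it. Consistency holds because a departed group, added to a coalition, catches every chain that its return creates. Maximality holds because the agents who have no chain to a gainer may depart together, after which the gainers block by themselves (Theorem~\ref{theorem:main}). The operator, the composition of departures, and the comparisons between recursions are not needed.

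The two conditions also simplify the proof of nonemptiness, which is a separate result in \citet{Zhang}. In a suitable trading procedure, the second condition forces some harmed agent to leave in a cycle before any gainer leaves, and that cycle violates the first (Proposition~\ref{prop:existence}).

Section~\ref{section:prelim} fixes the definitions. Section~\ref{section:main} presents the chain test and the theorem, Section~\ref{section:existence} treats nonemptiness, and Section~\ref{section:conclusion} concludes. The proofs are in the appendix and invoke no outside result.

\subsection*{Related literature}

The model and the exclusion core come from BK. The consistent exclusion core, its characterization, and its nonemptiness are due to \citet{Zhang}, who builds on \citet{Zhang2020}; see \citet{Thomson} for the consistency principle in general. We keep two constructions from Zhang's proof: a block is lifted by adding the departed group to the coalition, and it is pushed down by removing a group and letting the gainers block. Our contribution is the test that verifies these constructions, together with a different choice of the group to remove. Zhang removes the unaffected members of the coalition and the outsiders they control. We remove everyone who cannot reach a gainer.

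Chains of owners have been used before. The extended co-owners of an object in \citet{TZ} are the agents reachable from its owners in our graph. \citet{Zhang} follows such chains in the nonemptiness proof and in the study of a further refinement. For privately or publicly owned objects, \citet[Lemma~1(d)]{KCT} note that a chain of private owners leading to a coalition gives it control. Under co-ownership the chains branch, and an exact test must account for all of them. The induction we use for this purpose is standard in program verification, where the statement that every path reaches a target is expressed as a least fixed point \citep{EC}.

The procedure of Section~\ref{section:existence} descends from Gale's top trading cycles \citep{SS} and the ``you request my house--I get your turn'' (YRMH-IGYT) algorithm of \citet{AS}. It is Zhang's generalization of the latter with the priority rules dropped and inherited rights described by chains. Zhang credits the inheritance of rights to \citet{Sun}. \citet{KCT} allow a similar freedom of pointing in algorithms for BK's exclusion core.

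\section{Preliminaries}\label{section:prelim}

The definitions in this section are those of \citet{Zhang}.

\subsection{The co-ownership model}

An \emph{economy} $\Gamma=(I,O,\succ_I,\{C_o\}_{o\in O})$ has a finite set of agents $I\neq\emptyset$ and a finite set of objects $O$. Object $o\in O$ has a nonempty set of owners $C_o\subseteq I$. There is also a null object $o^*\notin O$, for which we put $C_{o^*}=\emptyset$. Agent $i$ ranks $O\cup\{o^*\}$ by a strict linear order $\succ_i$. A \emph{coalition} is a nonempty set of agents, and the endowment of $C\subseteq I$ is $\w(C)=\{o\in O:C_o\subseteq C\}$.

An \emph{allocation} $\mu:I\to O\cup\{o^*\}$ gives no object of $O$ to two agents. In a move from $\mu$ to $\sigma$, agent $i$ is a \emph{gainer} if $\sigma(i)\succ_i\mu(i)$, a \emph{loser} if $\mu(i)\succ_i\sigma(i)$, and \emph{unaffected} otherwise, in which case $\sigma(i)=\mu(i)$. The gainers in $C$ form the set $C_{\sigma>\mu}$, and its unaffected members form $C_{\sigma=\mu}$.

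A \emph{solution} $f$ assigns to each economy a possibly empty set of its allocations. It \emph{refines} a solution $g$ if $f(\Gamma)\subseteq g(\Gamma)$ for all $\Gamma$.

\subsection{The consistency principle}

A set $S\subseteq I$ is \emph{self-feasible} under $\mu$ if $\mu(S)\subseteq\w(S)\cup\{o^*\}$. Let $S\subsetneq I$ be self-feasible and put $R=I\setminus S$. The \emph{reduced economy} $\Gamma(\mu,R)$ has agents $R$, objects $O\setminus\mu(S)$, and the restricted preferences. The owners of $o$ in it are $C_o\cap R$ if this set is nonempty, and all of $R$ otherwise. In particular, $\Gamma(\mu,I)=\Gamma$. We write $\mu_R$ for the restriction of $\mu$ to $R$.

\begin{definition}
A solution $f$ is \textbf{consistent} if $\mu\in f(\Gamma)$ implies $\mu_R\in f(\Gamma(\mu,R))$ for every nonempty $R\subseteq I$ whose complement is self-feasible under $\mu$.
\end{definition}

\subsection{Core concepts}

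Fix an allocation $\mu$, a coalition $C$, and a set $T\subseteq C$. Put $T^0=T$ and
\begin{equation}\label{eq:recursion}
T^k=T^{k-1}\cup\{i\in I\setminus C:\mu(i)\in\w(T^{k-1})\}\qquad(k\ge1).
\end{equation}
The objects that $T$ controls without the other members of $C$ are $\Omega(T|C,\w,\mu)=\w(\bigcup_k T^k)$. The case $T=C$ gives the objects that $C$ \emph{controls}, denoted by $\Omega(C|\w,\mu)$.

\begin{definition}[\citealp{BK}]
A coalition $C$ \emph{exclusion blocks} $\mu$ via an allocation $\sigma$ if all its members are gainers and $\mu(j)\in\Omega(C|\w,\mu)$ for each loser $j$. The \textbf{exclusion core} $\mathcal{EC}(\Gamma)$ is the set of allocations admitting no such block.
\end{definition}

\begin{definition}[\citealp{Zhang}]\label{def:CEC}
A coalition $C$ \emph{consistently exclusion blocks} $\mu$ via an allocation $\sigma$ if
\begin{enumerate}
\item[(1)] $C$ contains a gainer and no loser;
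\item[(2)] $C_{\sigma=\mu}$ is self-feasible under $\mu$;
\item[(3)] $\mu(j)\in\Omega(C|\w,\mu)\setminus\Omega(C_{\sigma=\mu}|C,\w,\mu)$ for each loser $j$.
\end{enumerate}
The \textbf{consistent exclusion core} $\mathcal{CEC}(\Gamma)$ is the set of allocations admitting no such block.
\end{definition}

\section{The consistent exclusion core}\label{section:main}

\subsection{Chains of owners}

The \emph{ownership graph} of $\mu$ has vertex set $I$ and an arrow $i\to h$ whenever $h\in C_{\mu(i)}$. Loops are allowed, and an agent has no outgoing arrow exactly when she holds $o^*$. A \emph{chain from $j$} is a finite or infinite sequence $j=i_0\to i_1\to\cdots$. It may repeat agents, and it may consist of $j$ alone. It \emph{meets} a set if one of its terms lies in the set. A chain is \emph{complete} if it is infinite or ends at a holder of $o^*$. Every chain extends to a complete one.

The definitions of self-feasibility and of the reduced economy now read as follows.
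\begin{itemize}
\item[(G1)] A set is self-feasible if and only if no arrow leaves it.
\item[(G2)] The graph of $\mu_R$ in $\Gamma(\mu,R)$ keeps every old arrow between agents of $R$. If an agent has a new outgoing arrow, then she had no arrow into $R$, and she now has a loop.
\end{itemize}
Indeed, (G1) holds because $\mu(i)\in\w(S)\cup\{o^*\}$ means $C_{\mu(i)}\subseteq S$. For (G2), an object acquires new owners only if all its old ones have left, and its holder is then among the new ones.

\begin{lemma}[Chain test]\label{lemma:chains}
Let $C$, $\mu$, and $\sigma$ satisfy conditions (1) and (2) of Definition~\ref{def:CEC}, and let $j\notin C$. Then $\mu(j)\in\Omega(C|\w,\mu)$ if and only if
\begin{equation}\label{A}\tag{A}
\text{every complete chain from $j$ meets $C$.}
\end{equation}
When \eqref{A} holds, $\mu(j)\notin\Omega(C_{\sigma=\mu}|C,\w,\mu)$ if and only if
\begin{equation}\label{B}\tag{B}
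\text{some chain from $j$ meets $C_{\sigma>\mu}$.}
\end{equation}
\end{lemma}

An exclusion block thus requires \eqref{A} of every loser, and a consistent exclusion block requires \eqref{A} and \eqref{B}.

\subsection{Characterization}

\begin{theorem}[\citealp{Zhang}]\label{theorem:main}
The solution $\mathcal{CEC}$ refines $\mathcal{EC}$, is consistent, and contains every consistent solution that refines $\mathcal{EC}$.
\end{theorem}

For consistency, the only concern is that a departure creates arrows. By (G2), a new arrow comes with a loop, and \eqref{A} forbids a loser to reach a loop before meeting the coalition. So a block never relies on a new arrow. For maximality, we send away all agents who have no chain to a gainer. Condition~\eqref{B} keeps the losers in the economy, while condition~(2) ensures that the unaffected members of the coalition leave. The next example shows that removing only those members would not suffice.

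\begin{example}[Who should depart]
There are four agents and two objects. Unlisted objects rank below $o^*$.
\begin{center}
\begin{tabular}[t]{rcc}
 & $a$ & $b$\\ \hline
$C_o$: & $1,2$ & $3$\\ \hline
$\mu$: & $4$ & $2$\\
$\sigma$: & $1$ & $2$
\end{tabular}
\qquad
\begin{tabular}[t]{cccc}
$\succ_1$ & $\succ_2$ & $\succ_3$ & $\succ_4$\\ \hline
$a$ & $b$ & $o^*$ & $a$\\
$o^*$ & $o^*$ & & $o^*$
\end{tabular}
\end{center}
At $\mu$, only agent $1$ can gain, and only at the expense of agent $4$. The complete chains from $4$ are $4\to1$ and $4\to2\to3$. The second misses $\{1\}$, so $\mu$ is in the exclusion core. Both meet $\{1,3\}$, which consistently exclusion blocks $\mu$ via $\sigma$.

If $3$ departs alone, the chain $4\to2\to2\to\cdots$ appears, and agent $1$ still cannot block. The agents with no chain to $1$ are $2$ and $3$. Once both depart, $4\to1$ is the only arrow, and $\{1\}$ exclusion blocks.
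\end{example}

\section{Finding elements of the consistent exclusion core}\label{section:existence}

Consider a procedure that builds an allocation $\mu$ by letting agents leave with objects. The arrows out of an agent are known once she has left. Call a remaining agent $h$ a \emph{claimant} of a remaining object $o$ if some finite chain starts at an agent of $C_o$, ends at $h$, and has only departed agents as its earlier terms. In particular, the remaining owners of $o$ are claimants. Ownership here always refers to the original economy.

\begin{center}\textbf{Trading with claimants}\end{center}
\begin{quote}
In each step, every remaining agent points to her best choice among the remaining objects and $o^*$. Every remaining object that has a claimant points to one, chosen arbitrarily. The other objects and $o^*$ point to nobody. Select either one agent whose choice points to nobody, or the agents of one cycle. The selected agents leave with their choices.
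\end{quote}
Following the pointers from any agent leads to an object that points to nobody or to a cycle. A selection is therefore always possible, and the procedure ends with an allocation.

\begin{proposition}\label{prop:existence}
Every outcome of trading with claimants lies in $\mathcal{CEC}(\Gamma)$. Hence $\mathcal{CEC}(\Gamma)\neq\emptyset$ for every economy $\Gamma$.
\end{proposition}

Zhang's generalized YRMH-IGYT makes the same two kinds of removal, with \emph{right-holders} in place of claimants. Initially, the rights over an object are held by its owners. Agents keep their rights until they leave, and acquire new ones by a single rule: when a cycle leaves, each remaining agent with a right over one of its objects obtains all rights that its members held over remaining objects. The algorithm's priority rules determine which right-holder an object points to and which removal comes next. Right-holders turn out to be exactly the claimants, so we recover Proposition~3 of that paper.

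\begin{corollary}[\citealp{Zhang}]\label{cor:YRMH}
The generalized YRMH-IGYT algorithm selects from $\mathcal{CEC}$.
\end{corollary}

\section{Conclusion}\label{section:conclusion}

Self-feasibility, control, and the reduction of an economy can all be read from one directed graph. In that graph, Zhang's blocking rule asks that a coalition meet every complete chain from a loser and that its gainers meet at least one. These two conditions yield both the characterization of the consistent exclusion core and its nonemptiness. They also show that the priority YRMH-IGYT gives to original owners over heirs is not needed to select from this core.

\appendix

\section{Appendix: Proofs}

\subsection{Proofs of results in Section~\ref{section:main}}

\begin{proof}[Proof of Lemma~\ref{lemma:chains}]
Let $T\subseteq C$. Say that a chain \emph{enters at $T$} if it meets $C$ and its first term in $C$ lies in $T$. We show by induction on $k$ that the sets in \eqref{eq:recursion} satisfy
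\[
i\in T^k\iff\text{every complete chain from $i$ enters at $T$ within $k$ arrows.}
\]
If $i\in C$, both sides say that $i\in T$. If $i\notin C$ and either $k=0$ or $\mu(i)=o^*$, both sides are false. In the remaining case, since the sets $T^k$ increase, $i\in T^k$ means that all arrows from $i$ end in $T^{k-1}$. The induction hypothesis turns this into the right-hand side.

If every complete chain from $j$ meets $C$, then each does so within $|I|$ arrows. Otherwise one would repeat an agent before meeting $C$, and going around the resulting cycle forever would give a complete chain that misses $C$. Since $j\notin C$, we obtain
\[
\mu(j)\in\Omega(T|C,\w,\mu)\iff j\in\textstyle\bigcup_kT^k\iff\text{every complete chain from $j$ enters at $T$.}
\]
The case $T=C$ is the first assertion. Given \eqref{A}, the case $T=C_{\sigma=\mu}$ shows that $\mu(j)\notin\Omega(C_{\sigma=\mu}|C,\w,\mu)$ exactly when some complete chain from $j$ enters at $C_{\sigma>\mu}$. This is equivalent to \eqref{B}, because by (G1) a chain that meets $C_{\sigma>\mu}$ cannot have met $C_{\sigma=\mu}$ earlier.
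\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
In an exclusion block, $C_{\sigma=\mu}$ is empty and controls nothing, so Definition~\ref{def:CEC} is satisfied. Hence $\mathcal{CEC}$ refines $\mathcal{EC}$. In both parts below, $D$ is the graph of $\mu$ in $\Gamma$, and $D'$ is the graph of $\mu_R$ in $\Gamma(\mu,R)$.

\medskip
\textbf{Consistency.} Let $S\subsetneq I$ be self-feasible under $\mu$ and let $R=I\setminus S$. Suppose that $C$ consistently exclusion blocks $\mu_R$ in $\Gamma(\mu,R)$. Extend the blocking allocation to an allocation $\sigma$ of $\Gamma$ by setting $\sigma=\mu$ on $S$. The gainers and losers do not change. It suffices to show that $C\cup S$ consistently exclusion blocks $\mu$ via $\sigma$.

Condition (1) is clear. For condition (2), no arrow of $D$ leaves $S$. An arrow of $D$ from $C_{\sigma=\mu}$ either ends in $S$ or belongs to $D'$, and in the latter case it ends in $C_{\sigma=\mu}$. So $C_{\sigma=\mu}\cup S$ is self-feasible.

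Let $j$ be a loser. A complete chain from $j$ in $D$ either meets $S$ or is a complete chain in $D'$, in which case it meets $C$. This gives \eqref{A} for $C\cup S$. By \eqref{B} in the reduced economy, $D'$ has a chain from $j$ to $C_{\sigma>\mu}$; stop it at its first term in that set. Its earlier terms lie outside $C$, since no arrow of $D'$ leaves $C_{\sigma=\mu}$. None of them has a loop in $D'$, since staying at that loop forever would violate \eqref{A} in the reduced economy. By (G2), the chain uses only arrows of $D$. This gives \eqref{B} for $C\cup S$, and condition (3) follows from Lemma~\ref{lemma:chains}.

\medskip
\textbf{Maximality.} Let $f$ be a consistent refinement of $\mathcal{EC}$, and suppose that $C$ consistently exclusion blocks some $\mu\in f(\Gamma)$ via $\sigma$. Let $G$ be the set of all gainers, and put
\[
R=\{i\in I:\text{some chain from $i$ in $D$ meets $G$}\},\qquad S=I\setminus R.
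\]
No arrow leaves $S$, so $S$ is self-feasible. The set $R$ contains $G\neq\emptyset$ and, by \eqref{B}, every loser. Hence $\sigma=\mu$ on $S$, and $\sigma_R$ is an allocation of $\Gamma(\mu,R)$. Moreover, $C_{\sigma=\mu}\subseteq S$, because $C_{\sigma=\mu}$ contains no gainer and no arrow leaves it. So $R\setminus G$ is disjoint from $C$.

Every agent of $R\setminus G$ has an arrow into $R$ in $D$, so by (G2) she has no new outgoing arrow in $D'$. A complete chain in $D'$ that misses $G$ is therefore a complete chain in $D$ that misses $C$. By \eqref{A}, no such chain starts at a loser. Lemma~\ref{lemma:chains}, applied to $G$ in $\Gamma(\mu,R)$, now shows that $G$ exclusion blocks $\mu_R$ via $\sigma_R$. But consistency of $f$ gives $\mu_R\in f(\Gamma(\mu,R))\subseteq\mathcal{EC}(\Gamma(\mu,R))$, a contradiction.
\end{proof}

\subsection{Proofs of results in Section~\ref{section:existence}}

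\begin{proof}[Proof of Proposition~\ref{prop:existence}]
Suppose that $C$ consistently exclusion blocks an outcome $\mu$ via $\sigma$. Let $g$ be a gainer who leaves earliest. She takes her best available choice, so $\sigma(g)$ is an object of $O$ that left with some agent $j$ in an earlier step $t$. All gainers remain after step $t$. Since $\sigma(j)\neq\mu(j)$, agent $j$ is a loser.

By \eqref{B}, there is a chain $j\to i_1\to\cdots\to i_m$ ending at a gainer. The first of $i_1,\dots,i_m$ who is present at the start of step $t$ is a claimant of $\mu(j)$ in that step. So $j$ leaves in a cycle. In this cycle, replace each pointer from an object to a claimant by a chain that witnesses the claim. The result is a chain of positive length from $j$ back to $j$, all of whose agents leave by step $t$. It contains no gainer. It also misses $C_{\sigma=\mu}$, because no arrow leaves that set and $j\notin C$. Repeating it forever gives a complete chain from $j$ that misses $C$, contrary to \eqref{A}.
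\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:YRMH}]
By Proposition~\ref{prop:existence}, it suffices to show that right-holders and claimants coincide throughout YRMH-IGYT. Initially both are the owners. Assume that they coincide before a removal, and consider an agent $h$ and an object $o$ that remain after it. Existing rights and claims persist, so we need only compare new ones.

Suppose that an agent $i$ leaves alone. Then no right is acquired. A chain witnessing a new claim of $h$ would pass through $i$, so $\mu(i)\neq o^*$, and the part after its last visit to $i$ would show that $h$ was a claimant of $\mu(i)$. That object had no claimant, so no claim is acquired either.

Suppose that the agents $Z$ of a cycle leave. If a chain witnessing a claim of $h$ to $o$ meets $Z$, then its first term in $Z$ was a claimant of $o$, and $h$ was a claimant of the assignment of its last term in $Z$. So the acquisition rule gives $h$ a right over $o$. Conversely, suppose that some $z\in Z$ was a claimant of $o$ and that $h$ was a claimant of $\mu(z')$ for some $z'\in Z$. Expanding the cycle as in the preceding proof gives a chain of departed agents from $z$ to $z'$. Joining the three chains shows that $h$ is now a claimant of $o$.
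\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem[Abdulkadiro\u{g}lu and S\"onmez(1999)]{AS}
Abdulkadiro\u{g}lu, A. and T. S\"onmez (1999): ``House allocation with existing tenants,'' \emph{Journal of Economic Theory}, 88, 233--260.

\bibitem[Balbuzanov and Kotowski(2019)]{BK}
Balbuzanov, I. and M. H. Kotowski (2019): ``Endowments, exclusion, and exchange,'' \emph{Econometrica}, 87, 1663--1692.

\bibitem[Emerson and Clarke(1980)]{EC}
Emerson, E. A. and E. M. Clarke (1980): ``Characterizing correctness properties of parallel programs using fixpoints,'' in \emph{Automata, Languages and Programming}, Lecture Notes in Computer Science 85, 169--181.

\bibitem[Klaus et~al.(2026)]{KCT}
Klaus, B., Y. Chen, and A. Tri\^eu (2026): ``Serial top trading cycles and the exclusion core in mixed-ownership object allocation problems,'' arXiv:2610.04015.

\bibitem[Shapley and Scarf(1974)]{SS}
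Shapley, L. and H. Scarf (1974): ``On cores and indivisibility,'' \emph{Journal of Mathematical Economics}, 1, 23--37.

\bibitem[Sun et~al.(2026)]{Sun}
Sun et al. (2026): Paper introducing the effective core and the rectified core; cited as described in \citet{Zhang} and \citet{KCT}.

\bibitem[Tan and Zhuang(2026)]{TZ}
Tan, Z. and E. Zhuang (2026): Paper introducing the bilateral core; cited as described in the online appendix of \citet{Zhang}.

\bibitem[Thomson(2011)]{Thomson}
Thomson, W. (2011): ``Consistency and its converse: an introduction,'' \emph{Review of Economic Design}, 15, 257--291.

\bibitem[Zhang(2020)]{Zhang2020}
Zhang, J. (2020): ``Cores in discrete exchange economies with complex endowments,'' arXiv:2005.09351.

\bibitem[Zhang(2025)]{Zhang}
Zhang, J. (2025): ``Consistency and the exclusion core under co-ownership,'' arXiv preprint, first posted November 2025. Result numbers refer to the version with this title.

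\end{thebibliography}

\end{document}
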